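\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Coulomb mean field systems on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove mean field limits for particles that interact along the edges of a graph through a Coulomb force, with no noise and no cutoff. For planar point vortices the graph may converge to any graphon and the initial laws may depend on the vertex. The limit is a graphon Euler system. Convergence holds on every finite time interval, with mean square trajectory error $O(n^{-1}\log n)$ on dense graphs, and it survives percolation at a small polynomial rate. For identically distributed particles with degree normalized forces we treat every undirected graph whose average degree diverges, in every dimension $D\ge2$. Newton's equations with monokinetic data converge to the Euler--Poisson system, and the gradient flow converges to its usual limit. On regular graphs, conservative flows converge for all integrable Riesz potentials. The proofs use no positive definiteness of the graph or of the potential.
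\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns deterministic particles on a torus that interact through a singular force along the edges of a large graph. The basic model is
\begin{equation}\label{eq:model}
\dot X_i(t)=\sum_{j=1}^n P_{ij}\,K(X_i(t)-X_j(t)),\qquad i\in\{1,\dots,n\}.
\end{equation}
The initial positions are independent, $P$ is a normalized adjacency matrix, and $K$ is the gradient or the rotated gradient of the Coulomb potential. We also consider the second order version of \eqref{eq:model}. The question is whether the mean field approximation remains valid when the graph is general and the force is left unregularized.

For Lipschitz interactions the influence of the graph is well understood. Bayraktar, Chakraborty and Wu \cite{BCW} proved that convergence of the graphs in the cut metric gives a law of large numbers, with a limit made of a continuum of coupled nonlinear equations. They obtained the same limit on percolated graphs. Related results are in \cite{DGL,KM,OR,Lucon,BCN}, and general sparse weights are treated in \cite{JPS,LYZ}.

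For singular interactions, most of the theory concerns the complete graph. Point vortices converge to the Euler equation \cite{Schochet,JW,Rosenzweig}. The modulated energy method \cite{Duerinckx,Serfaty,NRS} covers dissipative and conservative Riesz flows, and also Newton's equations with monokinetic data (see the appendix of \cite{Serfaty}, by Duerinckx and Serfaty). Recent advances include the duality method \cite{BDJ,DJ}, a multiscale metric for first order systems \cite{NS}, and the short time derivation of the three-dimensional Vlasov--Poisson equation by He and Lin \cite{HL}.

The works nearest to ours are \cite{WZZ} and \cite{BCJ}. Both combine singular kernels with unequal weights, the first with diffusion and the second with weights that evolve in time. In both, the weight is attached to the particle that exerts the force and not to the edge. We know of no earlier mean field limit at the Coulomb singularity for noiseless particles with general edge weights.

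There are two obstacles. First, the arguments for vortices symmetrize the interaction. This produces $K(x-y)\cdot(a(x)-a(y))$ for a smooth field $a$, which is bounded. On a graphon the field depends on the vertex, and $K(x-y)\cdot(a_i(x)-a_j(y))$ is as singular as $K$. Second, the modulated energy method needs a positive definite quadratic form. On a graph this form contains the adjacency matrix as a factor, and it can be indefinite even in the limit, as it is for bipartite graphs.

The first main result, Theorems \ref{thm:dense} and \ref{thm:LLN}, removes the first obstacle. It is the law of large numbers of \cite{BCW} for inviscid point vortices. The proof starts from the relative entropy method of Jabin and Wang \cite{JW}. Their exponential moment is infinite here, because close vortices spin at unbounded speed. We show that fast spinning produces little net displacement. In any system of $m$ vortices with symmetric pair weights, each vortex obeys a speed limit up to an error that is polynomial in $m$ and independent of the mutual distances (Lemma \ref{lem:speed}). A vortex in a cluster therefore produces entropy at a bounded average rate. Stopping the likelihood ratio along the trajectory then shows that clusters are few and small.

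The second main result, Theorem \ref{thm:coulomb}, removes the second obstacle. With identically distributed data and degree normalized forces, every graph of large average degree has the same Coulomb limit as the complete graph. This holds both for Newton's equations and for the gradient flow. No expansion property is needed, and the degree may grow arbitrarily slowly with $n$. We replace positivity in Fourier space by pointwise positivity. A nonnegative kernel of Coulomb type has modulated energy at least $-Cz\log(e/z)$, where $z<1$ bounds the mean square displacement from the mean field trajectories (Lemma \ref{lem:transport}). This one inequality replaces both the coercivity and the commutator estimate of \cite{Serfaty}.

The third main result, Theorem \ref{thm:conservative}, treats conservative flows on regular graphs for a class of potentials that contains the whole integrable Riesz range. It uses an entropic form of the same inequality (Lemma \ref{lem:entropy}). Adding the modulated energy to the relative entropy, and discarding the singular part of a repulsive potential because of its sign, are ideas of Bresch, Jabin and Wang \cite{BJW}. The one-sided nature of the bound is familiar from Janson's inequality \cite{Janson}.

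These results do not settle every case. Vertex dependent limits are obtained only for planar vortices and for weights at most $n^{-19/20}$. We do not treat Coulomb gradient flows with vertex dependent limits, or Newton's equations with a spread of velocities.

\subsection{Organization}
Section \ref{sec:limit} introduces the graphon Euler system. Section \ref{sec:dense} states the results for dense graphs and their percolations, and Section \ref{sec:sparse} states those for graphs of slowly growing degree. The corresponding proofs are in Sections \ref{sec:pf-limit}, \ref{sec:pf-dense} and \ref{sec:pf-sparse}.

\subsection{Notation}
The horizon $T<\infty$ is arbitrary and fixed. On $\T^D=\R^D/\mathbb Z^D$, $|x|$ is the distance from $x$ to $0$, and balls are closed. Displacements of curves are measured after lifting to $\R^D$. For $D\ge2$ the \emph{Coulomb potential} is the solution of $-\Delta g=\delta_0-1$ with $\min g=1$. Near $0$ it differs by a smooth function from a positive multiple of $|x|^{2-D}$, or from $-\frac1{2\pi}\log|x|$ if $D=2$. A term with zero weight is zero, even if the two particles coincide. We fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Constants $C$ may change between occurrences and never depend on $n$ or on the graph.

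\section{Graphon Euler systems}\label{sec:limit}

In Sections \ref{sec:limit}, \ref{sec:dense}, \ref{sec:pf-limit} and \ref{sec:pf-dense} we take $D=2$, and $K=\nabla^\perp g$ is the Biot--Savart kernel. It is odd and divergence free, and $|K(x)|\le c_K/|x|$ for some $c_K\ge1$.

Let $I=[0,1]$. A \emph{kernel} is a symmetric measurable $G\colon I^2\to[0,\infty)$ with $\int_IG(u,v)\,dv\le2$ for all $u$. It is a \emph{graphon} if $G\le1$. We write
\[
\|G\|_\square=\sup_{S,S'\subset I}\Big|\int_{S\times S'}G\Big|,\qquad
\|G\|=\sup_{|f|\le1}\int_I\Big|\int_IG(u,v)f(v)\,dv\Big|\,du,
\]
also for differences of kernels. One has $\|G\|\le4\|G\|_\square$ \cite[Lemma 8.11]{Lovasz}. The graphon Euler system is
\begin{equation}\label{eq:euler}
\partial_t\rho_u+V_u\cdot\nabla\rho_u=0,\qquad V_u=\int_IG(u,v)\,K*\rho_v\,dv,\qquad u\in I.
\end{equation}
The flow of $V_u$ is denoted by $\Phi_u(t,x)$.

\begin{Condition}\label{cond:data}
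The map $(u,x)\mapsto\rho_u(0,x)$ is measurable. For some $A\ge1$, each $\rho_u(0)$ is a $C^1$ probability density on $\T^2$ with $A^{-1}\le\rho_u(0)\le A$ and $|\nabla\rho_u(0)|\le A$.
\end{Condition}

\begin{Proposition}\label{prop:euler}
Let $G$ be a kernel and suppose Condition \ref{cond:data} holds. The following hold with $C=C(A,T)$.
\begin{enumerate}[(a)]
\item (Well-posedness) System \eqref{eq:euler} has a unique solution with $\rho_u\in C^1([0,T]\times\T^2)$ and $\sup_u\|\nabla\rho_u\|_\infty<\infty$. It satisfies $A^{-1}\le\rho_u\le A$ and
\[
|V_u|+|\nabla V_u|+|\partial_t\log\rho_u|+|\nabla\log\rho_u|\le C.
\]
\item (Stability) If $G'$ and $\rho'(0)$ satisfy the same assumptions, then
\[
\int_I\int_{\T^2}\sup_{t\le T}|\Phi_u-\Phi_u'|\,dx\,du\le C\|G-G'\|+C\int_I\|\rho_u(0)-\rho'_u(0)\|_1\,du.
\]
\end{enumerate}
\end{Proposition}

\section{Point vortices on dense graphs}\label{sec:dense}

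Consider \eqref{eq:model} under the following assumption.

\begin{Condition}\label{cond:P}
\begin{enumerate}[(a)]
\item $P$ is symmetric with zero diagonal, $0\le P_{ij}\le1/d$ and $\sum_jP_{ij}\le2$, where $n^{19/20}\le d\le n$.
\item The $X_i(0)$ are independent, with densities $\rho_i(0)$ as in Condition \ref{cond:data}.
\end{enumerate}
\end{Condition}

The energy $\sum P_{ij}g(X_i-X_j)$ is conserved. Hence adjacent vortices never meet, and the flow is defined for all times on a set of full measure. It preserves Lebesgue measure.

Let $(\rho_i,V_i,\Phi_i)_{i\le n}$ solve \eqref{eq:euler} for the step kernel with values $nP_{ij}$, so that $V_i=\sum_jP_{ij}K*\rho_j$. The curves $\bar X_i(t)=\Phi_i(t,X_i(0))$ are independent.

\begin{Theorem}\label{thm:dense}
Suppose Condition \ref{cond:P} holds and $n\ge2$. There is $C=C(A,T)$ such that, with probability at least $1-C/n$,
\begin{equation}\label{eq:dense}
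\frac1n\sum_{i=1}^n\sup_{t\le T}|X_i(t)-\bar X_i(t)|^2\le C\,\frac{n\log n}{d^2}.
\end{equation}
\end{Theorem}

For dense graphs $d=n$, and the bound is $Cn^{-1}\log n$. To pass to a graphon limit we use the two graph models of \cite{BCW}.

\begin{Condition}\label{cond:Gn}
\begin{enumerate}[(a)]
\item $G_n$ is a graphon that is constant on each square $(\frac{i-1}n,\frac in]\times(\frac{j-1}n,\frac jn]$, and $\|G_n-G\|_\square\to0$ for a graphon $G$.
\item $P_{ij}=\xi_{ij}/(n\beta_n)$, where $\xi$ is symmetric with zero diagonal and $n^{-1/20}\le\beta_n\le1$. Either $\beta_n=1$ and $\xi_{ij}=G_n(\frac in,\frac jn)$ for $i\neq j$, or the $\xi_{ij}$, $i<j$, are independent Bernoulli variables with means $\beta_nG_n(\frac in,\frac jn)$.
\item The $X_i(0)$ are independent of each other and of $\xi$, with densities $\rho_{i/n}(0)$, and
$\eta_n:=\int_I\|\rho_{\lceil nu\rceil/n}(0)-\rho_u(0)\|_1\,du\to0$.
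\end{enumerate}
\end{Condition}

Let $\mu_u$ be the image of $\rho_u(0)$ under $x\mapsto\Phi_u(\cdot,x)$, where $\Phi_u$ is the flow for $G$. On $C([0,T];\T^2)$ put $\mu^n=\frac1n\sum_i\delta_{X_i}$ and $\bar\mu=\int_I\mu_u\,du$.

\begin{Theorem}\label{thm:LLN}
Suppose Conditions \ref{cond:data} and \ref{cond:Gn} hold. For every $1$-Lipschitz function $f$ on $C([0,T];\T^2)$ with $|f|\le1$,
\[
\E\Big|\int f\,d(\mu^n-\bar\mu)\Big|\le C(A,T)\Big(\sqrt{\frac{\log n}{n\beta_n^2}}+\|G_n-G\|_\square+\eta_n\Big).
\]
In particular $\mu^n\to\bar\mu$ in probability.
\end{Theorem}

\section{Coulomb and Riesz systems on sparse graphs}\label{sec:sparse}

Now let $D\ge2$ be arbitrary. Each particle averages the forces from its neighbors.

\begin{Condition}\label{cond:graph}
\begin{enumerate}[(a)]
\item $\xi\in[0,1]^{n\times n}$ is symmetric with zero diagonal. The degrees $d_i=\sum_j\xi_{ij}$ are positive, and their average $\bar d$ is at least $2$.
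\item The $X_i(0)$ are independent with a common smooth density $\rho_0$ on $\T^D$.
\end{enumerate}
\end{Condition}

Set
\[
P_{ij}=\frac{\xi_{ij}}{d_i},\qquad\pi_i=\frac{d_i}{n\bar d},\qquad\pi_{ij}=\pi_iP_{ij}=\pi_{ji},\qquad F_i=-\sum_jP_{ij}\nabla g(X_i-X_j).
\]
In each limit system the density satisfies
\begin{equation}\label{eq:continuity}
\partial_t\rho+\operatorname{div}(\rho U)=0,\qquad\rho(0)=\rho_0,
\end{equation}
and the velocity $U$ is determined by the field $E=-\nabla(g*\rho)$. The three dynamics and their limits are
\begin{align}
&\ddot X_i=F_i,\quad\dot X_i(0)=U(0,X_i(0)),&&\partial_tU+(U\cdot\nabla)U=E;\label{eq:newton}\\
&\dot X_i=F_i,&&U=E;\label{eq:gradient}\\
&\dot X_i=\J F_i,&&U=\J E.\label{eq:conservative}
\end{align}
Here $\J$ is a constant antisymmetric matrix. In each case the energy does not increase, so adjacent particles never meet and solutions are global.

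We assume that the limit system has a smooth solution $(\rho,U)$ on $[0,T]$. Constants may depend on this solution and on $g$, $\J$, $D$ and $T$. Let $\bar X_i$ be the trajectory of $U$ that starts at $X_i(0)$.

\begin{Theorem}\label{thm:coulomb}
Let $g$ be the Coulomb potential and suppose Condition \ref{cond:graph} holds.
\begin{enumerate}[(a)]
\item For Newton's equations \eqref{eq:newton},
\[
\sum_i\pi_i\,\E\sup_{t\le T}|X_i-\bar X_i|^2+\sup_{t\le T}\sum_i\pi_i\,\E|\dot X_i-U(t,X_i)|^2\le C\,\bar d^{-2/D}e^{C\sqrt{\log\bar d}}.
\]
\item For the gradient flow \eqref{eq:gradient} there is a constant $\gamma>0$ such that
\[
\sum_i\pi_i\,\E\sup_{t\le T}|X_i-\bar X_i|^2\le C\,\bar d^{-\gamma}.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
The graph enters the bounds only through $\bar d$. On a regular graph, $\bar d^{-1/D}$ is the order of the distance from a particle to the closest of its neighbors. Some growth of the degree is needed, since on a disjoint union of edges each particle solves a two-body problem for every $n$. For a percolation of a nonzero graphon, with isolated vertices removed, both errors tend to zero as soon as $n\beta_n\to\infty$.
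\end{Remark}

For conservative flows much stronger singularities are allowed.

\begin{Condition}\label{cond:g}
The potential $g\ge1$ is even, integrable, and $C^2$ away from $0$. It tends to infinity at $0$, and $|x|\,|\nabla g(x)|\le Cg(x)$.
\end{Condition}

After adding a constant, the periodic logarithmic potential and the periodic Riesz potentials with singularity $|x|^{-s}$, $0<s<D$, satisfy Condition \ref{cond:g}. Nothing is assumed about the Fourier coefficients of $g$. Put
\[
\varepsilon(d)=\inf_{M\ge1}\Big(\frac{M^2}d+\int_{\T^D}(g-M)^+\Big).
\]
This tends to $0$ as $d\to\infty$, and it does so polynomially for Riesz potentials. We write $H(\cdot\,|\,\cdot)$ for relative entropy.

\begin{Theorem}\label{thm:conservative}
Suppose Conditions \ref{cond:graph} and \ref{cond:g} hold, $\rho_0>0$, and $d_i=d$ for all $i$. For the conservative flow \eqref{eq:conservative},
\[
\sup_{t\le T}\frac1nH\big(\mathrm{Law}(X(t))\,\big|\,\rho_t^{\otimes n}\big)\le C\varepsilon(d).
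\]
\end{Theorem}

By the entropy inequality and Hoeffding's bound, it follows that $\frac1n\sum_i\delta_{X_i(t)}\to\rho_t$ in probability along any sequence of regular graphs with $d\to\infty$.

\section{Proofs for Section \ref{sec:limit}}\label{sec:pf-limit}

\subsection{Proof of Proposition \ref{prop:euler}}
(a) We follow the classical argument for the Euler equation \cite{MP}. Let $f$ be Lipschitz with $0\le f\le A$. Split $K$ smoothly at radius $r$. Put the derivative on $f$ in the inner part and on $K$ in the outer part. With $r$ of order $(2+\|\nabla f\|_\infty)^{-1}$ this gives
\[
\|K*f\|_\infty\le C,\qquad\|\nabla(K*f)\|_\infty\le C'\log(2+\|\nabla f\|_\infty).
\]
Start from $\rho^0_u(t)=\rho_u(0)$. Let $\rho_u^{k+1}$ be $\rho_u(0)$ transported by the divergence free field $V_u^k$ computed from $\rho^k$. Then $A^{-1}\le\rho^k_u\le A$. By induction $\|\nabla\rho^k_u(t)\|_\infty\le\ell(t)$, where $\ell'=2C'\ell\log(2+\ell)$ and $\ell(0)=A$. The function $\ell$ is finite for all times. Subtracting two transport equations gives
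\[
\sup_u\|\rho_u^{k+1}(t)-\rho_u^k(t)\|_\infty\le C\int_0^t\sup_u\|\rho_u^k(s)-\rho_u^{k-1}(s)\|_\infty\,ds.
\]
So the iterates converge uniformly to a Lipschitz solution, and the same estimate gives uniqueness. The matrix $\nabla V_u$ is continuous, hence $\rho_u(t)=\rho_u(0)\circ\Phi_u(t)^{-1}$ is $C^1$. The stated bounds follow.

(b) We have $(\partial_t+V_u'\cdot\nabla)(\rho_u'-\rho_u)=(V_u-V_u')\cdot\nabla\rho_u$. Therefore
\[
\|\rho_u(t)-\rho_u'(t)\|_1\le\|\rho_u(0)-\rho_u'(0)\|_1+C\int_0^t\|V_u-V_u'\|_1\,ds.
\]
For each $x$ the function $v\mapsto K*\rho_v(x)$ is bounded by $C$, so
\[
\int_I\|V_u-V_u'\|_1\,du\le C\|G-G'\|+2\|K\|_1\int_I\|\rho_v-\rho_v'\|_1\,dv.
\]
By Gronwall's inequality, $\int_I\|V_u-V_u'\|_1\,du$ is bounded by the right side of (b). Finally $V_u$ is Lipschitz and $\Phi_u'$ preserves area, so $\int\sup_t|\Phi_u-\Phi_u'|\,dx\le C\int_0^T\|V_u-V_u'\|_1\,dt$. \qed

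\section{Proofs for Section \ref{sec:dense}}\label{sec:pf-dense}

\subsection{A speed limit for vortices}
Symmetrization, as in \cite{Schochet}, controls only quantities that do not depend on the labels. The next lemma converts this into a bound for each labeled vortex.

\begin{Lemma}\label{lem:speed}
Let $x_1,\dots,x_m$ be $C^1$ curves in $\R^2$, defined on an interval, with $\dot x_j=b_j+\sum_lf_{jl}$. Suppose that, for some $M\ge1$ and $\alpha>0$,
\[
|b_j|\le M,\qquad f_{jl}=-f_{lj},\qquad|f_{jl}|\,|x_j-x_l|\le\alpha.
\]
Then $|x_j(t)-x_j(s)|\le2M|t-s|+3\alpha m^3$ for all $j,s,t$.
\end{Lemma}

\begin{proof}
Fix a unit vector $e$ and put $y_j(t)=e\cdot x_j(t)-2Mt$. Let $\ell=\alpha m$ and $\varphi(y)=(1+e^{-y/\ell})^{-1}$. The function $\log\varphi'$ is $\ell^{-1}$-Lipschitz, so
\[
|\varphi'(y)-\varphi'(y')|\le\ell^{-1}|y-y'|\,(\varphi'(y)+\varphi'(y')).
\]
For $c\in\R$ let $\Psi_c=\sum_j\varphi(y_j-c)$, and write $\varphi'_j=\varphi'(y_j-c)$. Then
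\[
\dot\Psi_c\le-M\sum_j\varphi'_j+\sum_{j<l}e\cdot f_{jl}\,(\varphi'_j-\varphi'_l)\le\Big(-M+\frac{\alpha m}\ell\Big)\sum_j\varphi'_j\le0.
\]

Let $y^{(1)}\ge\dots\ge y^{(m)}$ be the ordered values, and let $\epsilon=2\ell\log(3m)$. We claim that
\begin{equation}\label{eq:order}
y^{(r)}(t)<y^{(r)}(s)+\epsilon\qquad\text{for all $r$ and all }s\le t.
\end{equation}
Take $c=y^{(r)}(s)+\epsilon/2$. Since $\varphi(-\epsilon/2)=1-\varphi(\epsilon/2)\le1/(3m)$, we have $\Psi_c(s)\le r-2/3$. If \eqref{eq:order} failed, we would have $\Psi_c(t)\ge r-1/3$, contrary to monotonicity.

Suppose now that $y_j(t)\ge y_j(s)+m\epsilon$ with $s\le t$. Then $y_j$ takes the values $y_j(s)+l\epsilon$, $0\le l\le m$, at $m+1$ increasing times. At two of these times it has the same rank, which contradicts \eqref{eq:order}. Hence $e\cdot(x_j(t)-x_j(s))\le2M(t-s)+m\epsilon$. The vector $e$ is arbitrary and $m\epsilon\le3\alpha m^3$.
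\end{proof}

\subsection{Crowded vortices}
Define
\[
M_0=1+4A\int_{\T^2}\frac{dx}{|x|},\quad M_1=c_K(2+6M_0),\quad M_2=2M_1+3c_K,\quad L=1+2M_2.
\]
Let $h=(n/d)^2\log n$, and let $k_*$ be an integer with $h\le k_*\le C_*h$. The constant $C_*$ is fixed in Section \ref{sec:stop}. The constants $C,C_1,C_2$ below do not depend on $C_*$. We take $n$ large in terms of $A$, $T$ and $C_*$. Set
\[
r_k=\frac{Lk^4}d,\qquad\tau_k=\frac{k^3}d,\qquad\delta=4r_{k_*},\qquad\tau=\tau_{k_*}.
\]
Since $n/d\le n^{1/20}$, we have
\begin{equation}\label{eq:scales}
n\delta^2\le n^{-1/11},\qquad(k_*+1)\delta<1/2,\qquad\tau=o(1).
\end{equation}

We use the following terms for a configuration $x\in(\T^2)^n$.
\begin{itemize}
\item The vortex $i$ is \emph{crowded} if, for some $2\le k\le k_*$, the ball of radius $r_k$ about $x_i$ contains at least $k$ vortices, counting $i$. The set of crowded vortices is $B=B(x)$, and $B(t)=B(X(t))$.
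\item Distinct vortices $i$ and $j$ are \emph{linked} if, for some $1\le k\le k_*$, the ball of radius $k^2/d$ about one of them contains the other and contains at least $k$ vortices.
\item Join all pairs at distance at most $\delta$. We write $x\in\cG$ if every resulting component has fewer than $k_*$ vortices and $\sum_jP_{ij}(|x_i-x_j|+\delta)^{-1}\le M_0$ for all $i$.
\item We write $x\in\cG'$ if every ball of radius $\delta/2$ about a vortex contains fewer than $k_*$ vortices and $\sum_jP_{ij}(|x_i-x_j|+\delta)^{-1}\le2M_0$ for all $i$.
\end{itemize}

\begin{Lemma}\label{lem:force}
Let $x\in\cG'$ and fix $i$. Then $\sum_{j\in S}c_KP_{ij}/|x_i-x_j|\le M_1$ in each of the following cases:
\begin{enumerate}[(a)]
\item $S$ is the set of $j\ne i$ that are not linked to $i$;
\item $i\notin B$ and $S$ is the set of all $j\ne i$;
\item $S$ is the set of $j\ne i$ with $j\notin B$.
\end{enumerate}
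\end{Lemma}

\begin{proof}
Members of $S$ at distance at least $\delta/2$ from $x_i$ contribute at most $6c_KM_0$. Let $j$ be the $l$-th closest member of $S$, at distance $r<\delta/2$. The ball of radius $r$ about $x_i$ contains $k$ vortices, with $l<k<k_*$. In case (a) this forces $r>k^2/d$, and in case (b) it forces $r>r_k$. In case (c) the ball of radius $2r$ about $x_j$ contains these $k$ vortices, so $2r>r_k$. In all cases $r\ge l^2/d$. The close members therefore contribute at most $c_K\sum_ll^{-2}\le2c_K$.
\end{proof}

\begin{Lemma}\label{lem:cover}
Suppose $X(l\tau)\in\cG$ for all integers $l$ with $0\le l\tau\le t$. Then $X(s)\in\cG'$ for all $s\le t$. Moreover, for each $i$, the interval $[0,t]$ is a finite union of closed intervals $J$ with disjoint interiors, each of one of two types:
\begin{enumerate}[(I)]
\item $|\dot X_i|\le M_1$ on $J$.
\item $i\in B(s)$ for all $s\in J$, and the displacement of $X_i$ between the ends of $J$ is at most $M_2|J|+M_2\tau\one_{\{0\in J\}}$.
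\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1.} Fix $l$ with $l\tau\le t$, and consider the components in the definition of $\cG$ at time $l\tau$. We claim that no vortex moves by $\delta/8$ during $[l\tau,(l+2)\tau]$.

Until this first happens, two vortices in different components, initially at distance $r>\delta$, stay at distance at least $r-\delta/4\ge\frac38(r+\delta)$. So the velocity induced on any vortex by the other components is at most $\frac83c_KM_0\le M_1$. By \eqref{eq:scales} each component can be lifted to $\R^2$ without changing distances. Lemma \ref{lem:speed} with $\alpha=c_K/d$ bounds each displacement by $2M_2\tau<\delta/8$. This proves the claim.

On this time interval all distances change by at most $\delta/4$, and so $X(s)\in\cG'$. Links have length less than $\delta/2$, so they never join different components. Consequently, on any subinterval of $[0,t]$ of length at most $\tau$, the graph of pairs that are linked at some time has components of size less than $k_*$.

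\emph{Step 2.} Fix $i$ and $s\in(0,t]$. Let $J_k=[(s-\tau_k)^+,s]$, and let $S_k$ be the component of $i$ in the graph of pairs linked at some time in $J_k$. The sets $S_k$ increase with $k$. Let $k\ge1$ be the least integer with $|S_k|\le k$. By Step 1, $k<k_*$, and by minimality $|S_k|=k$.

If $k=1$, then $J_1$ has type (I) by Lemma \ref{lem:force}(a). Suppose $k\ge2$. By the same lemma, the vortices outside $S_k$ induce a velocity at most $M_1$ on each member of $S_k$ throughout $J_k$. By Lemma \ref{lem:speed}, each member moves by at most $M_2\tau_k$ between any two times of $J_k$.

All vortices in a ball that defines a link belong to the component of its center. Hence links in $S_k$ have length at most $k^2/d$. The two ends of such a link stay within $k^2/d+2M_2\tau_k\le Lk^3/d$ of each other on $J_k$. Thus $S_k$ lies in the ball of radius $r_k$ about $X_i$ throughout $J_k$, and $i$ is crowded. Since $|J_k|=\tau_k$ unless $0\in J_k$, the interval $J_k$ has type (II).

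Start from $s=t$ and repeat this construction from the left end of each interval. Every interval except the last has length at least $1/d$, so the construction terminates.
\end{proof}

\subsection{Estimates under the product law}
Let $Q_t=\bigotimes_i\rho_i(t)$, $a_i=\nabla\log\rho_i(t)$ and
\[
w_i=w_i(t,x)=\sum_jP_{ij}K(x_i-x_j)-V_i(t,x_i).
\]
Define
\[
\cI_t(x)=|B|+\sum_{i\notin B}|w_i|^2+\Big(-\sum_{i\notin B}a_i(x_i)\cdot w_i\Big)^+.
\]
By Lemma \ref{lem:force}(b), $\cI_t\le Cn$ on $\cG'$.

We use Talagrand's inequality \cite{Talagrand} in the form of \cite[Theorem 4]{Massart}. Let $Y_j$ be independent centered variables in a separable Hilbert space, with $\|Y_j\|\le b$ and $\sum_j\E\langle f,Y_j\rangle^2\le\varsigma^2\|f\|^2$ for all $f$. Then, for an absolute constant $C$ and all $v>0$,
\begin{equation}\label{eq:talagrand}
\PP\Big(\big\|\textstyle\sum_jY_j\big\|>C\big(\E\big\|\sum_jY_j\big\|+\varsigma\sqrt v+bv\big)\Big)\le e^{-v}.
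\end{equation}

\begin{Lemma}\label{lem:static}
There is $C_1$ such that, for all $t\le T$ and $h\le v\le\sqrt n$,
\[
Q_t(\cG^c)\le2ne^{-k_*},\qquad Q_t\big(\cG'\cap\{\cI_t>C_1v\}\big)\le Ce^{-v}.
\]
\end{Lemma}

\begin{proof}
In this proof $x$ has law $Q_t$.

\emph{Step 1: the set $\cG$.} A component with at least $k=k_*$ vortices contains a tree on $k$ vertices. By Cayley's formula and \eqref{eq:scales}, this has probability at most
\[
\binom nkk^{k-2}(\pi A\delta^2)^{k-1}\le en\,(e\pi An\delta^2)^{k-1}\le ne^{-k}.
\]
Given $x_i$, the variables $Z_j=P_{ij}(|x_i-x_j|+\delta)^{-1}$ are independent and lie in $[0,1/k_*]$. Their means add up to at most $(M_0-1)/2$. Since $e^y\le1+2y$ on $[0,1]$, we get $\E\exp(k_*\sum_jZ_j)\le e^{k_*(M_0-1)}$. Markov's inequality and a union bound over $i$ give the first assertion.

\emph{Step 2: the number of crowded vortices.} Call a set $S$ of labels, with a marked element $i$, a \emph{cluster} if $2\le|S|\le k_*$ and all its members lie within $r_{|S|}$ of $x_i$.

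Let $x\in\cG'$. For $i\in B$ let $k(i)$ be the largest $k$ that makes $i$ crowded. Go through the balls of radius $r_{k(i)}$ about the points $x_i$ in order of decreasing radius, and keep each one that is disjoint from those already kept. Every crowded vortex lies within $2r_{k(i)}$ of a kept center $x_i$. Fewer than $2k(i)$ vortices lie that close. This follows from maximality if $2k(i)\le k_*$, and from $x\in\cG'$ otherwise. Hence there are disjoint clusters of total size at least $|B|/2$.

Disjoint sets of labels are independent. Summing over families of disjoint marked sets gives
\[
\E\big[e^{|B|/2}\one_{\cG'}\big]\le\exp\Big(\sum_{k=2}^{k_*}(en)^k(\pi Ar_k^2)^{k-1}\Big)\le e^{Cn^2/d^2}.
\]
Indeed, each term with $k\le13$ is at most $Cn^2/d^2$, and each later term is at most $en\cdot n^{-(k-1)/12}$ by \eqref{eq:scales}. So $|B|\le Cv$ on $\cG'$, outside a set of probability $e^{-v}$.

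\emph{Step 3: a martingale estimate.} Let $q_{ij}$, $j<i$, be real functions with
\begin{equation}\label{eq:q}
|q_{ij}(y,y')|\le\frac{CP_{ij}}{|y-y'|+1/d},\qquad\int q_{ij}(y,y')\rho_j(y')\,dy'=0.
\end{equation}
Put $\Delta_i=\sum_{j<i}q_{ij}(x_i,x_j)$ and $s_i^2=\E[\Delta_i^2\,|\,x_1,\dots,x_{i-1}]$. In the Hilbert space $L^2(\T^2)^n$ the vectors $Y_j=(q_{ij}(\cdot,x_j)\one_{\{i>j\}})_{i\le n}$ are independent and centered, and $\sum_is_i^2\le A\|\sum_jY_j\|^2$. We have
\[
\|Y_j\|^2\le C\log n\sum_iP_{ij}^2\le\frac{C\log n}d,\qquad\E\Big\|\sum_jY_j\Big\|^2\le\frac{Cn\log n}d\le Ch.
\]
Schur's test for the kernel $P_{ij}/|y-y'|$ shows that we may take $\varsigma=C$. Since $h\le v\le\sqrt n$, inequality \eqref{eq:talagrand} gives $\sum_is_i^2\le Cv$ outside a set of probability $e^{-v}$.

Let $\theta(y)=\max(-1,\min(y,1))$. For all real $y$,
\[
e^{\theta(y)^2}\le1+2y^2,\qquad e^{\theta(y)}\le1+y+y^2.
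\]
Successive conditioning gives $\E\exp\sum_i(\theta(\Delta_i)^2-2s_i^2)\le1$. If also $\int q_{ij}(y,y')\rho_i(y)\,dy=0$, it gives $\E\exp\sum_i(\theta(\Delta_i/R)-s_i^2)\le1$ for any fixed $R\ge1$. Thus, outside a set of probability $3e^{-v}$,
\begin{equation}\label{eq:clip}
\sum_i\theta(\Delta_i)^2\le Cv,\qquad\text{and in the doubly centered case}\quad\sum_i\theta(\Delta_i/R)\le Cv.
\end{equation}

\emph{Step 4: the remaining terms of $\cI_t$.} Let
\[
K_d(y)=\nabla^\perp\Big[(1-\chi(d|y|))\Big(g(y)-\frac{\log d}{2\pi}\Big)\Big].
\]
This field is smooth and divergence free, and it equals $K$ for $|y|\ge2/d$. Also $|K_d(y)|\le C(|y|+1/d)^{-1}$ and $\|K-K_d\|_1\le C/d$. Put
\[
p_{ij}(y,y')=P_{ij}\big(K_d(y-y')-K_d*\rho_j(y)\big).
\]
A vortex that is not crowded is at distance more than $r_2\ge2/d$ from all others. Hence
\begin{equation}\label{eq:wp}
w_i=\sum_jp_{ij}(x_i,x_j)+O(1/d),\qquad i\notin B.
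\end{equation}

The coordinates of $p_{ij}$ satisfy \eqref{eq:q}. Apply Step 3 to them, once in the given order of the labels and once in the reverse order. On $\cG'$ the resulting $\Delta_i$ are bounded by $C$ for $i\notin B$, by Lemma \ref{lem:force}(b). The first bound in \eqref{eq:clip} therefore gives $\sum_{i\notin B}|w_i|^2\le Cv$.

Next take
\[
q_{ij}(y,y')=-a_i(y)\cdot p_{ij}(y,y')-a_j(y')\cdot p_{ji}(y',y).
\]
This is centered in both variables, because $\rho_ia_i=\nabla\rho_i$ and $p_{ij}$ is divergence free in its first variable. This is the cancellation used in \cite{JW}. On $\cG'$, Lemma \ref{lem:force}(c) shows that the pairs with exactly one crowded member contribute at most $C|B|$ in absolute value. By Lemma \ref{lem:force}(b), $|\Delta_i|\le R$ for $i\notin B$, with $R\geq 1$ a constant. With \eqref{eq:wp} we obtain
\[
-\sum_{i\notin B}a_i\cdot w_i\le\sum_{i\notin B}\Delta_i+C|B|+\frac{Cn}d\le R\sum_{i=1}^n\theta(\Delta_i/R)+C|B|+\frac{Cn}d.
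\]
Step 2 and \eqref{eq:clip} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}\label{sec:stop}
It suffices to treat large $n$. Let
\[
\Lambda(t)=\sum_i\big[\log\rho_i(0,X_i(0))-\log\rho_i(t,X_i(t))\big].
\]
The flow preserves Lebesgue measure, so for every Borel set $\mathcal N$,
\begin{equation}\label{eq:liouville}
\E\big[e^{-\Lambda(t)}\one_{\mathcal N}(X(t))\big]=Q_t(\mathcal N).
\end{equation}

Suppose that the hypothesis of Lemma \ref{lem:cover} holds at time $t$. The $i$-th term of $\Lambda$ has derivative $-a_i\cdot w_i$. On an interval of type (I) this derivative is bounded by $C$, and we use that bound at the times when $i$ is crowded. Across an interval $J$ of type (II), the $i$-th term changes by at most $C|J|+C\tau\one_{\{0\in J\}}$, since $\log\rho_i$ is Lipschitz in $(t,x)$. Summing over the intervals and over $i$ gives
\begin{equation}\label{eq:Lambda}
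\Lambda(t)\le C_2\int_0^t\cI_s(X(s))\,ds+C_2\tau|B(0)|.
\end{equation}
Since $w_i=\dot X_i-V_i(s,X_i)$, the same decomposition gives
\begin{equation}\label{eq:drift}
\Big|\int_0^tw_i\,ds\Big|\le\int_0^t\big(|w_i|\one_{\{i\notin B(s)\}}+C\one_{\{i\in B(s)\}}\big)\,ds+C\one_{\{i\in B(0)\}}.
\end{equation}

Now put $h(t)=5h\,e^{4C_1C_2t}$ and $k_*=\lceil2h(T)\rceil$, which fixes $C_*$. Define
\[
\sigma=T\wedge\inf\{t:\Lambda(t)\ge h(t)\},\qquad\mathcal N_s=\cG'\cap\{\cI_s>2C_1h(s)\}.
\]
On $\{\sigma\ge s\}$ we have $\Lambda(s)\le h(s)$. Also $h(s)\ge5\log n$. By \eqref{eq:liouville} and Lemma \ref{lem:static} with $v=2h(s)$,
\[
\PP(\sigma\ge s,\,X(s)\notin\cG)\le2n^{-4},\qquad\PP(\sigma\ge s,\,X(s)\in\mathcal N_s)\le Cn^{-5}.
\]
There are at most $nT+1$ times $l\tau$ in $[0,T]$. By a union bound and Markov's inequality, all of the following hold with probability at least $1-C/n$:
\[
X(l\tau)\in\cG\text{ whenever }l\tau\le\sigma,\qquad X(0)\notin\mathcal N_0,\qquad\int_0^\sigma\one_{\mathcal N_s}(X(s))\,ds\le\frac1n.
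\]

Work on this event. Lemma \ref{lem:cover} applies up to time $\sigma$, and $\cI_s\le Cn$ on $\cG'$. Hence
\begin{equation}\label{eq:budget}
\int_0^\sigma\cI_s(X(s))\,ds\le\frac{h(\sigma)}{2C_2}+C,\qquad|B(0)|\le2C_1h(0).
\end{equation}
Since $\tau=o(1)$, inequality \eqref{eq:Lambda} gives $\Lambda(\sigma)<h(\sigma)$. Thus $\sigma=T$.

The fields $V_i$ are Lipschitz, so Gronwall's inequality gives $\sup_t|X_i-\bar X_i|\le C\sup_t|\int_0^tw_i\,ds|$. By \eqref{eq:drift} and the Cauchy--Schwarz inequality,
\[
\sum_i\sup_{t\le T}|X_i-\bar X_i|^2\le C\int_0^T\cI_s(X(s))\,ds+C|B(0)|.
\]
By \eqref{eq:budget} the right side is at most $Ch(T)$. This is \eqref{eq:dense}. \qed

\subsection{Proof of Theorem \ref{thm:LLN}}
Let $\widetilde G_n$ be the step function with values $nP_{ij}$. In the deterministic case $\|\widetilde G_n-G_n\|\le1/n$. In the Bernoulli case, $\|\widetilde G_n-G_n\|$ is the maximum over $s,s'\in\{-1,1\}^n$ of
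\[
\frac1{n^2}\sum_{i,j}s_is'_j\Big(\frac{\xi_{ij}}{\beta_n}-G_n\big(\tfrac in,\tfrac jn\big)\Big).
\]
The diagonal contributes at most $1/n$. By Hoeffding's inequality the rest is sub-Gaussian with variance parameter $C(n\beta_n)^{-2}$. There are $4^n$ choices of signs, so $\E\|\widetilde G_n-G_n\|\le C(n\beta_n^2)^{-1/2}$.

By Chernoff's bound, all row sums of $P$ are at most $2$ outside an event of probability $ne^{-n\beta_n/3}$. Fix a graph with this property. Condition \ref{cond:P} holds with $d=n\beta_n$. By Theorem \ref{thm:dense},
\[
\E\Big|\frac1n\sum_i\big(f(X_i)-f(\bar X_i)\big)\Big|\le C\sqrt{\frac{\log n}{n\beta_n^2}}.
\]
The variable $\frac1n\sum_if(\bar X_i)$ has variance at most $1/n$. By Proposition \ref{prop:euler}(b), its mean differs from $\int f\,d\bar\mu$ by at most $C(\|\widetilde G_n-G\|+\eta_n)$. Averaging over the graph gives the bound. Countably many bounded Lipschitz functions determine weak convergence, so $\mu^n\to\bar\mu$ in probability. \qed

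\section{Proofs for Section \ref{sec:sparse}}\label{sec:pf-sparse}

\subsection{The modulated energy}
We first record the identity of \cite{Serfaty} with edge weights. It holds under Condition \ref{cond:g}, which the Coulomb potential satisfies. Fix a time. For a symmetric function $W(x,y)$ put
\begin{gather*}
W_1(x)=\int W(x,y)\rho(y)\,dy,\qquad\overline W(x,y)=W(x,y)-W_1(x)-W_1(y)+\int W_1\rho,\\
\cE[W]=\frac12\sum_{i,j}\pi_{ij}\overline W(X_i,X_j)=\frac12\sum_{i,j}\pi_{ij}W(X_i,X_j)-\sum_i\pi_iW_1(X_i)+\frac12\int W_1\rho.
\end{gather*}
We identify $g$ with $g(x-y)$. For a smooth vector field $b$ let
\[
\phi^b(x,y)=\nabla g(x-y)\cdot(b(x)-b(y)).
\]
Then $|\phi^b|\le Cg$. Since $b(x)-b(y)$ vanishes at $y=x$, we may integrate by parts and obtain
\begin{equation}\label{eq:phi1}
(\phi^b)_1=-b\cdot E-g*\operatorname{div}(\rho b).
\end{equation}
By \eqref{eq:continuity} this gives $(\phi^U)_1=(\partial_t+U\cdot\nabla)(g*\rho)$ and $\int(\phi^U)_1\rho=\frac d{dt}\int(g*\rho)\rho$.

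The gradient of $\cE[g]$ in $X_i$ is $-\pi_i(F_i-E(X_i))$. With $w_i=\dot X_i-U(t,X_i)$, the chain rule yields
\begin{equation}\label{eq:energy}
\frac d{dt}\cE[g]=-\sum_i\pi_i\,w_i\cdot(F_i-E(X_i))+\cE[\phi^U].
\end{equation}
For each dynamics the initial energy is integrable and the energy does not increase. Since $|\phi^b|\le Cg$, we may take expectations in the time integral of \eqref{eq:energy} and of the similar identities below. Write $e(t)=\E\,\cE[g]$. By independence, $e(0)=0$.

\subsection{A lower bound by displacement}
Let $g$ be the Coulomb potential, and choose $\kappa\geq1$ with $|\phi^U|\le\kappa g$ on $[0,T]$. Put
\[
\lambda(z)=1+\log^+(1/z),\qquad\omega(z)=z\lambda(z).
\]
The function $\omega$ is increasing, $\omega'\le\lambda$, and $\lambda(z)\le2\lambda(\omega(z))$.

\begin{Lemma}\label{lem:transport}
Fix $t\le T$, and let $W=g$ or $W=\kappa g-\phi^U$. Let the $\bar X_i$ be independent with density $\rho_t$, and let $X$ be any random configuration on the same probability space. If
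\[
z\ge\bar d^{-2/D}+\sum_i\pi_i\,\E|X_i-\bar X_i|^2,
\]
then $\E\,\cE[W]\ge-C_0\,\omega(z)$, for a constant $C_0$.
\end{Lemma}

\begin{proof}
In both cases $W\ge0$ and $|\nabla^kW|\le C|x-y|^{2-D-k}$ for $k=1,2$. If $D\ge3$ then $W\le C|x-y|^{2-D}$. If $D=2$ then $W=-c\log|x-y|+O(1)$ with $c>0$. By \eqref{eq:phi1}, $W_1$ is bounded in $C^2$. In particular $\cE[W]\ge-C$, so we may assume $z<1$. Write $\lambda=\lambda(z)$.

\emph{Step 1: truncation from below.} For $r\le1/8$ let $m_r$ be the infimum of $W$ over $|x-y|\le2r$, and put
\[
W^r=W+\chi(|x-y|/r)\,(m_r-W),\qquad\ell=|x-y|+r.
\]
Then $W^r\le W$, and $|W-m_r|\le Cr^{2-D}$ for $r\le|x-y|\le2r$. It follows that $|\nabla^kW^r|\le C\ell^{2-D-k}$ for $k=1,2$, and that
\begin{equation}\label{eq:bias}
\int(W-W^r)\,dy\le Cr^2,\qquad\int|\nabla_x(W-W^r)|\,dy\le Cr.
\end{equation}
Also $0\le W^r\le C\ell^{2-D}$ if $D\ge3$, and $W^r=-c\log\ell+O(1)$ if $D=2$.

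We claim that for all $p=(x,y)$ and all $\zeta\in\R^{2D}$,
\begin{equation}\label{eq:semiconvex}
W(p+\zeta)\ge W^r(p+\zeta)\ge W^r(p)+\nabla W^r(p)\cdot\zeta-C\ell^{-D}|\zeta|^2,
\end{equation}
where $\ell$ is evaluated at $p$. For $|\zeta|\le\ell/4$ this is Taylor's formula. For $|\zeta|>\ell/4$, the linear term is at most $C\ell^{-D}|\zeta|^2$ in absolute value. In that range $W^r(p)-W^r(p+\zeta)$ is at most $C\ell^{2-D}$ if $D\ge3$, and at most $C+c\log(1+2|\zeta|/\ell)$ if $D=2$. Both are at most $C\ell^{-D}|\zeta|^2$. This proves \eqref{eq:semiconvex}.

\emph{Step 2: expansion about $\bar X$.} Choose
\[
r_{ij}=\tfrac18\max\big(\sqrt z,\,P_{ij}^{1/D},\,P_{ji}^{1/D}\big).
\]
Since $\xi_{ij}\le1$, we have $\sum_{i,j}\pi_{ij}P_{ij}\le1/\bar d$. As $2/D\le1$, Jensen's inequality gives
\begin{equation}\label{eq:rij}
\sum_{i,j}\pi_{ij}r_{ij}^2\le z+2\bar d^{-2/D}\le3z.
\end{equation}
Let $\zeta_i\in\R^D$ be a shortest representative of $X_i-\bar X_i$. Apply \eqref{eq:semiconvex} to each edge and Taylor's formula to $W_1$. This gives
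\begin{equation}\label{eq:expand}
\cE[W]\ge Z+\sum_i\pi_iN_i\cdot\zeta_i-C\sum_i\pi_i(1+S_i)|\zeta_i|^2,
\end{equation}
where
\begin{gather*}
Z=\frac12\sum_{i,j}\pi_{ij}W^{r_{ij}}(\bar X_i,\bar X_j)-\sum_i\pi_iW_1(\bar X_i)+\frac12\int W_1\rho,\\
N_i=\sum_jP_{ij}\nabla_xW^{r_{ij}}(\bar X_i,\bar X_j)-\nabla W_1(\bar X_i),\qquad
S_i=\sum_j\frac{P_{ij}}{(|\bar X_i-\bar X_j|+r_{ij})^D}.
\end{gather*}
These three quantities involve only the independent variables $\bar X_j$.

\emph{Step 3: expectations.} By \eqref{eq:bias} and \eqref{eq:rij}, $\E Z\ge-Cz$.

Condition on $\bar X_i$. By \eqref{eq:bias}, the mean of $N_i$ has norm at most $C\sum_jP_{ij}r_{ij}$. Its variance is at most
\[
C\sum_jP_{ij}^2\int_{\T^D}(|y|+r_{ij})^{2-2D}\,dy\le C\lambda\sum_jP_{ij}^2r_{ij}^{2-D}\le C\lambda\sum_jP_{ij}r_{ij}^2.
\]
Hence $\sum_i\pi_i\E|N_i|^2\le C\lambda z$, and the linear term in \eqref{eq:expand} has expectation at least $-C\lambda z$.

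Given $\bar X_i$, the terms of $S_i$ are independent and lie in $[0,8^D]$. Their means add up to at most $C\lambda$. So $\E e^{S_i}\le e^{C'\lambda}$ for a constant $C'$, and
\[
\E\big(S_i-(C'+1)\lambda\big)^+\le e^{-\lambda}\le z.
\]
Since $|\zeta_i|$ is bounded, $\E[S_i|\zeta_i|^2]\le C\lambda\,\E|\zeta_i|^2+Cz$. Inserting these bounds in \eqref{eq:expand} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coulomb}}
Put
\[
z(t)=\bar d^{-2/D}+\sum_i\pi_i\,\E\sup_{s\le t}|X_i-\bar X_i|^2,\qquad\cK(t)=\sum_i\pi_i\,\E|w_i|^2.
\]
Since $U$ is Lipschitz, $z$ is absolutely continuous and $0\le z'\le Cz+2\sqrt{z\cK}$ almost everywhere. The two cases of Lemma \ref{lem:transport} give
\begin{equation}\label{eq:two}
e\ge-C_0\,\omega(z),\qquad\E\,\cE[\phi^U]\le\kappa e+C_0\,\omega(z).
\end{equation}

(a) Here $\dot w_i=F_i-E(X_i)-(w_i\cdot\nabla)U$ and $w_i(0)=0$. By \eqref{eq:energy},
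\[
(\cK/2+e)'\le C\cK+\E\,\cE[\phi^U].
\]
Let $y=\cK/2+e+(C_0+1)\omega(z)$. By \eqref{eq:two}, $y\ge\cK/2+\omega(z)$, and clearly $y\ge e$. Therefore
\[
y'\le Cy+C\lambda(z)\sqrt{z\cK}=Cy+C\sqrt{\lambda(z)}\sqrt{\omega(z)\cK}\le C\sqrt{\log\bar d}\;y.
\]
The square root is the usual gain for second order equations, as in \cite{LP}. Since $y(0)\le C\bar d^{-2/D}\log\bar d$, Gronwall's inequality proves (a).

(b) Here $w_i=F_i-E(X_i)$, so $e'=-\cK+\E\,\cE[\phi^U]$. Let $y=e+(C_0+1)\omega(z)\ge\omega(z)$. Then
\[
y'\le-\cK+Cy+C\lambda(z)\sqrt{z\cK}\le Cy+Cz\lambda(z)^2\le C\omega(y),
\]
because $z\lambda(z)^2\le2\omega(\omega(z))$. As long as $y\le1$, this gives $\lambda(y(t))\ge e^{-Ct}\lambda(y(0))$. We have $y(0)\le C\bar d^{-2/D}\log\bar d$. So for large $\bar d$, the function $y$ stays below $1$ on $[0,T]$, and $z(T)\le y(T)\le C\bar d^{-\gamma}$ for some $\gamma>0$. For bounded $\bar d$ the claim holds because the torus is bounded. \qed

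\subsection{A lower bound by entropy}

\begin{Lemma}\label{lem:entropy}
Assume the hypotheses of Theorem \ref{thm:conservative}, and fix $t\le T$ and $\kappa\ge1$. Let $W$ be symmetric with $0\le W\le2\kappa g$. For any random configuration $X$ with $\mathcal H=\frac1nH(\mathrm{Law}(X)\,|\,\rho_t^{\otimes n})<\infty$,
\[
\E\,\cE[W]\ge-C_0\,(\mathcal H+\varepsilon(d)),
\]
where the constant $C_0$ depends on $W$ only through $\kappa$.
\end{Lemma}

\begin{proof}
Fix $M\ge1$. The function $W'=(W-2\kappa M)^+$ lies between $0$ and $2\kappa(g-M)^+$, so $\cE[W']\ge-C\int(g-M)^+$. Replacing $W$ by $W-W'$, we may assume $W\le2\kappa M$. It then suffices to prove $\E\,\cE[W]\ge-C(\mathcal H+M^2/d)$.

Let $(1+f_j)\rho$ be the conditional density of $X_j$ given $X_1,\dots,X_{j-1}$. Put
\[
\Gamma(a)=(1+a)\log(1+a)-a,\qquad H_j=\int\Gamma(f_j)\rho.
\]
By the chain rule for entropy, $\sum_j\E H_j=n\mathcal H$. Define
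\[
N_i(x)=\sum_{j<i}P_{ij}\Big(\overline W(x,X_j)-\int\overline W(x,y)f_j(y)\rho(y)\,dy\Big).
\]
Since $\pi_{ij}=P_{ij}/n$ and $\int f_j\rho=0$,
\begin{equation}\label{eq:split}
n\,\E\,\cE[W]=\sum_i\E N_i(X_i)+\sum_{j<i}P_{ij}\,\E\iint W(x,y)f_i(x)f_j(y)\rho(x)\rho(y)\,dx\,dy.
\end{equation}

For fixed $x$, $N_i(x)$ is a sum of martingale differences bounded by $CMP_{ij}$. Hence $\E e^{-N_i(x)}\le e^{CM^2/d}$. The entropy inequality for the conditional law of $X_i$, followed by Jensen's inequality, gives
\[
-\E N_i(X_i)\le\E H_i+\E\log\int e^{-N_i}\rho\le\E H_i+\frac{CM^2}d.
\]

For the second sum in \eqref{eq:split} we use
\[
ab\ge-C(\Gamma(a)+\Gamma(b)),\qquad a,b\ge-1.
\]
To see this, suppose $a\le0\le b$. Then $|a|b\le(a^2+b^2)/2$ if $b\le1$, and $|a|b\le b$ if $b\geq 1$, while $\Gamma(s)\ge\frac13\min(s^2,|s|)$ for all $s\ge-1$. Since $W\ge0$ and $W_1\le2\kappa\,g*\rho\le C$, each double integral in \eqref{eq:split} is at least $-C(H_i+H_j)$, with $C$ independent of $M$. The rows and columns of $P$ sum to $1$, so the second sum is at least $-Cn\mathcal H$.
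\end{proof}

\subsection{Proof of Theorem \ref{thm:conservative}}
The field $U$ is divergence free, so $\rho$ stays positive and $(\partial_t+U\cdot\nabla)\log\rho=0$. The particle flow preserves Lebesgue measure. The normalized relative entropy is therefore
\[
\mathcal H(t)=\frac1n\sum_i\E\big[\log\rho_0(X_i(0))-\log\rho_t(X_i(t))\big].
\]
Here $w_i=\J(F_i-E(X_i))$. Let $b=\J^{\mathsf T}\nabla\log\rho$, so that $\operatorname{div}(\rho b)=0$. By \eqref{eq:phi1}, $(\phi^b)_1=-b\cdot E$, and this function has integral zero against $\rho$. Hence
\[
\cE[\phi^b]=-\frac1n\sum_ib(X_i)\cdot(F_i-E(X_i))=-\frac1n\sum_i\nabla\log\rho(X_i)\cdot w_i,
\]
and so $\mathcal H'=\E\,\cE[\phi^b]$. Since $\J$ is antisymmetric, \eqref{eq:energy} gives $e'=\E\,\cE[\phi^U]$.

Choose $\kappa\ge1$ with $|\phi^U|,|\phi^b|\le\kappa g$ on $[0,T]$. Apply Lemma \ref{lem:entropy} to $g$, to $\kappa g-\phi^U$ and to $\kappa g-\phi^b$. This yields
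\[
e\ge-C_0(\mathcal H+\varepsilon(d)),\qquad\max(e',\mathcal H')\le\kappa e+C_0(\mathcal H+\varepsilon(d)).
\]
The function $y=e+(C_0+1)(\mathcal H+\varepsilon(d))$ thus satisfies $y\ge\mathcal H+\varepsilon(d)$ and $y'\le Cy$. Since $y(0)=(C_0+1)\varepsilon(d)$, Gronwall's inequality completes the proof. \qed

\end{document}
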